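\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\sartre}{Sar{\it t}re}
\newcommand{\dint}{{\rm d}}
\newcommand{\vb}[1]{\mathbf{#1}}
\newcommand{\Amp}{\mathcal{A}}
\newcommand{\Bl}{\mathcal{B}}
\newcommand{\Fm}{F_{\max}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\sd}{\operatorname{sd}}
\journal{Computer Physics Communications}

\begin{document}
\begin{frontmatter}

\title{Computing Exclusive Diffractive Electron-Ion Cross Sections at small $x$
from One Universal Table with Guaranteed Precision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The event generator \sartre{} reads the coherent and incoherent $e$A cross sections from lookup tables of amplitude moments. Neural networks have cut the cost of these tables by one order of magnitude, and discrete Fourier transforms by three to four. Both methods repeat the calculation on the target for each kinematic point they sample, each final state and each fit of the dipole model, and neither bounds its error. Here we show that, in the bSat model, $n$ Fourier transforms per target configuration determine all of these tables at once. We prove an error bound which can be evaluated in every bin and falls exponentially with $n$, at a rate which is optimal among target-independent methods. For lead, 40 transforms replace the 900 per dipole size now needed for a single table, and add an error below $2\times10^{-8}$ of the natural incoherent amplitude when the nucleons are independent. For independent nucleons and hotspots we also remove the Monte Carlo average, which lowers the cost of a precision $\epsilon$ from $\epsilon^{-2}$ to a power of $\ln(1/\epsilon)$. All results are analytical.
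\end{abstract}

\end{frontmatter}

\section{Introduction}

\sartre{} \cite{TU13,TU14} simulates exclusive diffraction at small $x$ for the Electron-Ion Collider \cite{EIC} and for ultra-peripheral collisions. It is built on the colour dipole model \cite{KT,KMW}, where the cross sections follow from the mean and the variance of an amplitude over the spatial configurations of the target. These moments are expensive, so they are tabulated before any event is generated. A new final state, a new fit of the gluon density \cite{MZ,STU} or a new description of the nucleon \cite{MS} calls for new tables.

Singh and Toll \cite{ST} computed 10\% of the bins and predicted the rest with a neural network. They observed errors of about 1\%, rising to 6\% where the cross section is small. The fastest method to date is that of Toll, Ghosh and Srivastav \cite{TGS}, implemented in \sartre~2.1. It obtains all values of $t$ from one discrete Fourier transform, and brings the cost of a table down from CPU-years to about a CPU-day. That transform is still repeated for every configuration, every dipole size and every bin in $Q^2$ and $W^2$. Analytical averages are known for dilute targets \cite{DLS,TV}. For saturated nuclei they have been evaluated with further approximations, such as a nucleus much larger than a nucleon \cite{LM,LS}.

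In this work we remove the repetition, and give three results. First, one small table per target yields the moments for all $Q^2$, $W^2$, polarisations, final states and fits, with a proven error bound. Second, no target-independent method based on $n$ linear measurements of the amplitude converges at a better exponential rate, whether or not it uses machine learning. Third, for independent nucleons and hotspots the table can be computed deterministically, to all orders in saturation, at a cost polylogarithmic in the precision. We have not implemented the method, and our comparisons with earlier work are operation counts, not timings.

The tools we use are classical. Our interpolation formula is the optimal one for bounded analytic functions \cite{Osipenko}, the nodes are Zolotarev's \cite{Akhiezer,Wachspress,BT}, and the lower bound follows the ideas of Fisher and Micchelli \cite{FM}. Universal bases of exponentials are also used for thermal Green's functions \cite{KCP}. Our contribution is the reduction of the dipole amplitude to this setting, and the resulting bounds on the error and cost of the cross sections.

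Section \ref{sec:model} recalls the model and the present calculation. Section \ref{sec:method} defines the universal table. Section \ref{sec:results} states and proves the three results, and section \ref{sec:conclusion} concludes.

\section{Exclusive diffraction in the bSat Dipole Model}
\label{sec:model}

A photon of virtuality $Q^2$ fluctuates into a dipole of size $\vb r$, in which the quark has momentum fraction $z$. The dipole scatters at impact parameter $\vb b$ and forms a vector meson or a real photon. For a target configuration $\Omega$ the amplitude is \cite{KMW,TGS}
\begin{equation}
\Amp=i\int\dint^2\vb r\int\frac{\dint z}{4\pi}\,(\Psi^*\Psi_V)_{T,L}
\int\dint^2\vb b\;e^{-i[\vb b-(\frac12-z)\vb r]\cdot\vb\Delta}\;
2\left[1-e^{-F(x,r)T_\Omega(\vb b)}\right].
\label{eq:amp}
\end{equation}
Here $\Delta=\sqrt{-t}$, $x$ is the momentum fraction of the pomeron, $\Psi^*\Psi_V$ is the wave function overlap, $T_\Omega\ge0$ is the thickness of the target, and
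\begin{equation}
F(x,r)=\frac{\pi^2}{2N_C}\,r^2\alpha_s(\mu^2)\,xg(x,\mu^2),\qquad \mu^2=\mu_0^2+\frac{C}{r^2}.
\end{equation}
We only use that $F\ge0$. Replacing $1-e^{-FT}$ by $FT$ gives the bNonSat model.

We write $\av{\cdot}$ for the average over $\Omega$, and set $\|X\|=\av{|X|^2}^{1/2}$ and $\sd X=\|X-\av X\|$. In the Good-Walker picture \cite{GW},
\begin{equation}
\frac{\dint\sigma_{\rm coh}}{\dint t}=\frac{|\av\Amp|^2}{16\pi},\qquad
\frac{\dint\sigma_{\rm inc}}{\dint t}=\frac{(\sd\Amp)^2}{16\pi},\qquad
\frac{\dint\sigma_{\rm tot}}{\dint t}=\frac{\|\Amp\|^2}{16\pi}.
\end{equation}

\subsection{The Dipole Model in $e$A}

A nucleus of $A$ nucleons, each made of $N_q$ Gaussian hotspots, has the thickness
\begin{equation}
T_\Omega=\sum_{i=1}^A T^{(i)},\qquad
T^{(i)}(\vb b)=\frac1{N_q}\sum_{l=1}^{N_q}T_q(\vb b-\vb b_i-\vb u_{il}),\qquad
T_q(\vb b)=T_{\rm pk}\,e^{-\vb b^2/2B},
\label{eq:thick}
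\end{equation}
where $T_{\rm pk}=1/(2\pi B)$, so that $\int T_\Omega\,\dint^2\vb b=A$. Nucleons without substructure have $N_q=1$ and $\vb u_{il}=0$. We speak of the \emph{independent model} when all $\vb b_i$ and $\vb u_{il}$ are independent, with distributions $\rho_A$ and $\rho_q$ respectively. Usually $\rho_A$ is the projected Woods-Saxon density and $\rho_q$ is a Gaussian.

\subsection{The Dipole Model in \sartre}

After integrating over the direction of $\vb r$, eq.~\eqref{eq:amp} becomes
\begin{equation}
\Amp=i\int\dint r\;w(r)\,f_\Omega\big(F(x,r),\vb\Delta\big),
\label{eq:split}
\end{equation}
with
\begin{align}
w(r)&=rF(x,r)\int_0^1\dint z\,(\Psi^*\Psi_V)_{T,L}\,J_0\big([\tfrac12-z]r\Delta\big),\\
f_\Omega(F,\vb\Delta)&=\int\dint^2\vb b\;e^{-i\vb b\cdot\vb\Delta}\;\frac{1-e^{-FT_\Omega(\vb b)}}{F}.
\label{eq:f}
\end{align}
The real weight $w$ does not involve the target. We set $\|w\|_1=\int|w|\,\dint r$. At $t=0$, and for a non-negative overlap, this is the bNonSat amplitude on a proton. The natural sizes of the coherent and incoherent amplitudes are therefore $A\|w\|_1$ and $\sqrt A\|w\|_1$.

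\sartre~2.1 uses this split \cite{TGS}. It evaluates the transform \eqref{eq:f} on a grid of $N_b^2$ points, for $N_r$ dipole sizes in each $(Q^2,W^2)$ bin, and averages over $N_\Omega=200$--$600$ configurations. The weak dependence of $x$ on $t$ multiplies the work by up to eight.

\section{Reducing the amplitude to a universal table}
\label{sec:method}

The target enters eq.~\eqref{eq:split} only through $f_\Omega$, and $f_\Omega$ depends on $x$, $r$ and the fit only through the number $F$. We will show that a few values of $F$ are enough. The method has three steps.

First, one chooses $n$ nodes $F_1,\dots,F_n$ and computes the \emph{universal table}
\begin{equation}
\mu_j(\vb\Delta)=\av{f_\Omega(F_j,\vb\Delta)},\qquad
C_{jk}(\vb\Delta)=\av{f_\Omega(F_j,\vb\Delta)f^*_\Omega(F_k,\vb\Delta)}-\mu_j\mu_k^*.
\label{eq:table}
\end{equation}
Second, for any process and kinematic point, one computes the $n$ real numbers
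\begin{equation}
v_j=\int\dint r\;w(r)\,c_j\big(F(x,r)\big),
\label{eq:v}
\end{equation}
with the rational functions $c_j$ given below. Third, one replaces $\Amp$ by $\Amp_n=i\sum_jv_jf_\Omega(F_j,\vb\Delta)$, whose moments are
\begin{equation}
\av{\Amp_n}=i\sum_jv_j\mu_j,\qquad(\sd\Amp_n)^2=\sum_{j,k}v_jv_kC_{jk}.
\label{eq:moments}
\end{equation}
Only the first step involves the target. There is no interpolation in $Q^2$ or $W^2$, and the dependence of $x$ on $t$ is included exactly through eq.~\eqref{eq:v}.

\subsection{Nodes and coefficients}

Fix a range $0\le F\le\Fm$ and a shift $s>0$, which should be comparable to the inverse thickness of the target. Write $p=F+s$ and $\kappa=1+\Fm/s$, so that the range becomes $s\le p\le\kappa s$. The nodes are $F_j=p_j-s$, with
\begin{equation}
p_j=\kappa s\,\operatorname{dn}\!\left(\frac{2j-1}{2n}K,\;k_0\right),\qquad k_0=\sqrt{1-\kappa^{-2}},\qquad j=1,\dots,n.
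\label{eq:nodes}
\end{equation}
Here $\operatorname{dn}$ is the Jacobi elliptic function and $K=K(k_0)$ is the complete elliptic integral. Define
\begin{equation}
\Bl(p)=\prod_{j=1}^n\frac{p-p_j}{p+p_j},\qquad\zeta_n=\max_{s\le p\le\kappa s}|\Bl(p)|.
\end{equation}
We quote three facts about these nodes \cite{Akhiezer,Wachspress,BT}. They minimise $\zeta_n$ among all choices of $n$ nodes in the interval. The function $\Bl$ takes the values $\pm\zeta_n$ alternately at $n+1$ points of the interval, including both ends. Finally, $\zeta_n^2$ is the Zolotarev number of the interval and its mirror image, so that by Corollary~3.2 of \cite{BT} and the bounds accompanying it,
\begin{equation}
\varrho^{-n}\le\zeta_n\le2\varrho^{-n}\le2\exp\left(-\frac{\pi^2n}{2\ln4\kappa}\right),
\label{eq:zeta}
\end{equation}
where $\varrho>1$ depends only on $\kappa$. The coefficients are
\begin{equation}
c_j(F)=\frac{2p\,\Bl(p)}{(p^2-p_j^2)\,\Bl'(p_j)}
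=\frac{4pp_j}{(p+p_j)^2}\prod_{k\ne j}\frac{(p-p_k)(p_j+p_k)}{(p+p_k)(p_j-p_k)}.
\label{eq:c}
\end{equation}

The following estimate is a shifted form of one known from M\"untz approximation, where it is associated with Newman (see chapter 11 of \cite{DL}).

\begin{lemma}\label{lem:exp}
For all $F\ge0$ and $T\ge0$,
\begin{equation}
\Big|e^{-FT}-\sum_jc_j(F)\,e^{-F_jT}\Big|\le|\Bl(F+s)|\,e^{sT}.
\end{equation}
\end{lemma}

\begin{proof}
By continuity we may take $p\ne p_j$ for all $j$. Consider
\[
I=\frac1{2\pi i}\int_{-i\infty}^{i\infty}\frac{2p}{p^2-q^2}\,\frac{e^{-qT}}{\Bl(q)}\,\dint q .
\]
On $q=i\omega$ we have $|\Bl|=1$, so $|I|\le\frac1{2\pi}\int2p\,\dint\omega/(p^2+\omega^2)=1$. The integrand is $O(|q|^{-2})$ in the right half plane. Closing the contour there picks up the poles at $p$ and $p_j$, and gives $\Bl(p)I=e^{-pT}-\sum_jc_je^{-p_jT}$. Multiplying by $e^{sT}$ proves the claim.
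\end{proof}

Fits with exponentials are often ill conditioned. With these nodes the coefficients stay small.

\begin{lemma}\label{lem:stab}
For $0\le F\le\Fm$ we have $|c_j(F)|\le2$. Hence $\sum_j|v_j|\le2n\|w\|_1$ if $F\le\Fm$ wherever $w\ne0$.
\end{lemma}

\begin{proof}
Let $G(q)^2=(q^2-s^2)(\kappa^2s^2-q^2)$, and recall that $\Bl(-q)=1/\Bl(q)$. The numerator of $(\zeta_n^2-\Bl^2)(1-\zeta_n^2\Bl^2)$ has degree $4n$. It vanishes at $\pm s$ and $\pm\kappa s$, and doubly at the $n-1$ interior extrema of $\Bl$ and their mirror images. The numerator of $\Bl'$ has degree at most $2n-2$ and vanishes at the same $2n-2$ points. Therefore
\[
G^2\Bl'^2=\lambda^2(\zeta_n^2-\Bl^2)(1-\zeta_n^2\Bl^2)
\]
for some $\lambda>0$. So $|\Bl'|\le\lambda\zeta_n/G$ on the interval, with equality at the nodes.

The map $q\mapsto\kappa s^2/q$ permutes the nodes, and the product in eq.~\eqref{eq:c} is unchanged when it is applied to $p$ and all nodes. We may thus assume $p<p_j$. Since $G^2$ is concave in $q^2$ and $G(p)^2\ge0$, we have $G(q)^2\ge G(p_j)^2(q^2-p^2)/(p_j^2-p^2)$ for $p\le q\le p_j$. Then
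\[
|\Bl(p)|\le\frac{\lambda\zeta_n}{p}\int_p^{p_j}\frac{q\,\dint q}{G(q)}
\le\frac{\lambda\zeta_n}{G(p_j)}\,\frac{p_j^2-p^2}{p}=|\Bl'(p_j)|\,\frac{p_j^2-p^2}{p},
\]
which gives $|c_j|\le2$ in eq.~\eqref{eq:c}.
\end{proof}

\section{Results}
\label{sec:results}

\subsection{The error in each bin}

The error is a product of a factor from the probe and a factor from the target,
\begin{equation}
\eta=\int\dint r\,|w(r)|\,\big|\Bl\big(F(x,r)+s\big)\big|,\qquad
M=\left\|\int\dint^2\vb b\;\frac{e^{sT_\Omega(\vb b)}-1}{s}\right\|.
\label{eq:etaM}
\end{equation}
If $F\le\Fm$ wherever $w\ne0$, then $\eta\le\zeta_n\|w\|_1$. Otherwise the dipoles with $F>\Fm$ add at most their share of $\|w\|_1$, because $|\Bl|\le1$.

\begin{theorem}\label{thm:error}
The following hold for every $Q^2$, $W^2$, $t$, polarisation, final state and fit.

(a) For any ensemble of non-negative thickness functions, $\|\Amp-\Amp_n\|\le M\eta$. In particular, each of $|\av\Amp|$, $\sd\Amp$ and $\|\Amp\|$ is reproduced to within $M\eta$.

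(b) In the independent model with $A\rho_A(\vb b)\le\bar T$ for all $\vb b$, we have $M\le A\Lambda$ and
\begin{equation}
|\sd\Amp-\sd\Amp_n|\le\sqrt A\,\Lambda\,\eta,
\label{eq:incbound}
\end{equation}
where
\begin{equation}
\Lambda=m(s)\,e^{s\bar Tm(2s)},\qquad m(s)=\sum_{k\ge1}\frac{(sT_{\rm pk})^{k-1}}{k\cdot k!}.
\end{equation}
\end{theorem}

\begin{proof}
The error in one configuration is $D=\Amp-\Amp_n=i\int\dint^2\vb b\,e^{-i\vb b\cdot\vb\Delta}E(T_\Omega(\vb b))$, with
\[
E(T)=\int\dint r\,w(r)\left[\frac{1-e^{-FT}}{F}-\sum_jc_j(F)\frac{1-e^{-F_jT}}{F_j}\right].
\]
We have $E(0)=0$, and Lemma~\ref{lem:exp} gives
\begin{equation}
|E'(T)|\le\eta\,e^{sT}.
\label{eq:Eprime}
\end{equation}
Hence $|E(T)|\le\eta(e^{sT}-1)/s$ and $\|D\|\le M\eta$. The three quantities in (a) are seminorms bounded by $\|\cdot\|$, so (a) follows from the triangle inequality.

For (b), let $D_i$ be the value of $D$ with nucleon $i$ removed. By eq.~\eqref{eq:Eprime},
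\[
|D-D_i|\le\eta Y_i,\qquad Y_i=\int\dint^2\vb b\;e^{s(T_\Omega-T^{(i)})}\,\frac{e^{sT^{(i)}}-1}{s}.
\]
Since $\int T_q^k\,\dint^2\vb b=T_{\rm pk}^{k-1}/k$, convexity gives $\int\dint^2\vb b\,(e^{sT^{(i)}}-1)/s\le m(s)$ for any positions of the hotspots. Using this at $2s$ and averaging over $\vb b_i$, we find $\langle e^{2sT^{(i)}(\vb b)}\rangle\le1+2s\,m(2s)\bar T/A$. By independence,
\[
\big\|e^{s(T_\Omega-T^{(i)})(\vb b)}\big\|\le e^{s\bar Tm(2s)}
\]
at every $\vb b$. Minkowski's inequality, applied with nucleon $i$ held fixed, then gives $\|Y_i\|\le\Lambda$.

The Efron-Stein inequality \cite{ES,BLM} states that $(\sd D)^2\le\sum_i\|D-D_i\|^2$ whenever $D$ is a square integrable function of independent variables and $D_i$ does not depend on the $i$th. Thus $\sd D\le\sqrt A\Lambda\eta$, which implies eq.~\eqref{eq:incbound}. Finally, telescoping gives $e^{sT_\Omega}-1\le\sum_ie^{s(T_\Omega-T^{(i)})}(e^{sT^{(i)}}-1)$, so $M\le\sum_i\|Y_i\|\le A\Lambda$.
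\end{proof}

Part (a) allows hard cores, deformation, recentring and fluctuating saturation scales. The ensemble may be a finite sample, in which case $M$ is read off from the configurations. The proof of (a) is also unchanged if the $\vb b$ integral is replaced by a grid sum and the $r$ integral by a quadrature rule. It therefore bounds the difference from the direct calculation with the same grids and configurations. The discretisation and statistical errors of that calculation are inherited, and we return to them in section~\ref{sec:det}.

\subsection{Precision and cost for heavy nuclei}

We take $\Fm=3\times10^4~{\rm GeV}^{-2}$. This corresponds to $\alpha_s\,xg\le1.75$ at $r=20$~fm, which is about the cut-off of three nuclear radii used in \cite{TU13}. We take $A\le208$ and $B\ge1.2~{\rm GeV}^{-2}$, which covers both smooth nucleons and the hotspots of \cite{TGS}. Table~\ref{tab:delta} lists bounds on
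\begin{equation}
\delta=\frac{|\sd\Amp-\sd\Amp_n|}{\sqrt A\,\|w\|_1}
\end{equation}
in three cases.

For the independent model we use $\bar T=0.09~{\rm GeV}^2$, which exceeds the central thickness of calcium, gold and lead. With $s=5~{\rm GeV}^{-2}$ one has $m(s)<1.2$, $m(2s)<1.47$ and $\Lambda<2.4$, so $\delta\le2.4\,\zeta_n$. For an arbitrary ensemble with $T_\Omega\le T_*$ we choose $s=1/T_*$. Then $M\le(e-1)A$ and $\delta\le24.8\,\zeta_n$. The last row is valid even if all hotspots lie on top of each other, since $AT_{\rm pk}<28~{\rm GeV}^2$.

\begin{table}[ht]
\centering
\small
\begin{tabular}{|l|c|c|c|c|c|}
\hline
Ensemble & $\kappa-1$ & $n=24$ & $n=32$ & $n=40$ & $n=48$\\\hline
Independent model & $6\times10^3$ & $3.9\times10^{-5}$ & $7.7\times10^{-7}$ & $1.6\times10^{-8}$ & $3.1\times10^{-10}$\\\hline
Any, $T_*=1~{\rm GeV}^2$ & $3\times10^4$ & $2.0\times10^{-3}$ & $6.8\times10^{-5}$ & $2.4\times10^{-6}$ & $8.0\times10^{-8}$\\\hline
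Any, $T_*=28~{\rm GeV}^2$ & $8.4\times10^5$ & $1.9\times10^{-2}$ & $1.4\times10^{-3}$ & $9.8\times10^{-5}$ & $7.1\times10^{-6}$\\\hline
\end{tabular}
\caption{Upper bounds on $\delta$ from Theorem~\ref{thm:error} and eq.~\eqref{eq:zeta}. They hold in all bins and for all final states and fits with $F\le\Fm$.}
\label{tab:delta}
\end{table}

These bounds give a relative error in each bin. If the computed variance is $(\sd\Amp_n)^2=\theta A\|w\|_1^2$, then
\begin{equation}
\left|\frac{(\sd\Amp)^2}{(\sd\Amp_n)^2}-1\right|\le\frac{2\delta}{\sqrt\theta}+\frac{\delta^2}{\theta}.
\label{eq:rel}
\end{equation}
With $n=40$, the incoherent cross section of the independent model is thus correct to 0.04\% in every bin with $\theta\ge10^{-8}$. For the second row it is correct to 0.5\% when $\theta\ge10^{-6}$. Both $\theta$ and $\eta$ are by-products of the calculation, so a bin which needs more nodes is always detected. The coherent and total cross sections are certified in the same way, except at exact zeros, where only the absolute bound is meaningful.

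\begin{table}[ht]
\centering
\small
\begin{tabular}{|l|l|l|}
\hline
Method & Work per configuration & Repeated for\\\hline
Neural network \cite{ST} & about $4000$ four-dimensional integrals & polarisation, final state, fit\\\hline
\sartre~2.1 \cite{TGS} & at least $900N_r$ Fourier transforms & final state, fit\\\hline
This work & $40$ Fourier transforms & none of these\\\hline
\end{tabular}
\caption{Work done on one target configuration. The first row is 10\% of the $20\times55\times37$ bins of the gold tables in \cite{ST}. The second refers to the $30\times30$ bins in $(Q^2,W^2)$ of \cite{TGS}. The last two rows count one grid in $\vb b$.}
\label{tab:cost}
\end{table}

Table~\ref{tab:cost} compares the costs. Relative to \sartre~2.1, the number of transforms for the first table falls by a factor of at least $22N_r$, and further tables for that target need none. As an example, take the intermediate $t$ region of \cite{TGS}, with $N_b=256$, $N_\Omega=500$, 22 values of $t$ and $N_z=128$ points in $z$. For an illustrative $N_r=32$, the number of evaluations of the dipole cross section falls from $9.4\times10^{11}$ to $1.3\times10^9$. Equations~\eqref{eq:v} and \eqref{eq:moments} involve $N_rN_z+N_rn+n^2$ terms per bin and polarisation, or $3\times10^8$ in all. We have not counted the construction of the thickness grids, which is common to both methods and may limit the gain in running time.

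\subsection{The limits of the method}

One may ask whether better chosen training points, or a better learner, could do with far fewer evaluations. Consider fixed targets $T(\vb b)\ge0$ with $\int\dint^2\vb b\,(e^{sT}-1)/s\le M$, and the task of recovering $f(F)=f(F,\vb 0)$ on $[0,\Fm]$. The proof of Theorem~\ref{thm:error} shows that our method has error at most $M\zeta_n$. By a \emph{query} we mean the value of a real linear functional of $f$, such as the forward amplitude for any final state at any $Q^2$ and $W^2$.

\begin{theorem}\label{thm:lower}
Any deterministic method which makes $n\ge1$ queries, possibly chosen adaptively, and processes the answers in any way, has on some target of this class a maximal error of at least
\begin{equation}
\frac{M\zeta_n}{3e\,(n+1)(2n+1)(\kappa+1)^3}.
\end{equation}
\end{theorem}

\begin{proof}
Let $\nu(\xi)$ be the area on which $T>\xi$. Then $f(F)=\int_0^\infty e^{-F\xi}\nu\,\dint\xi$, and the constraint reads $\int_0^\infty e^{s\xi}\nu\,\dint\xi\le M$. Every continuous non-increasing $\nu$ which vanishes at infinity arises from a radial profile.

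Let $q_0,\dots,q_n\in[s,\kappa s]$ maximise $\prod_{j<k}|q_j-q_k|/(q_j+q_k)$, and put $\Bl_k(p)=\prod_{j\ne k}(p-q_j)/(p+q_j)$. By maximality, $|\Bl_k|$ attains its maximum over the interval at $q_k$, so $|\Bl_k(q_k)|\ge\zeta_n$. For $y\in\mathbb R^{n+1}$ define, with $p=F+s$,
\[
\phi_y(F)=\left(\frac{s}{p+s}\right)^3\sum_{k=0}^ny_k\frac{\Bl_k(p)}{\Bl_k(q_k)}.
\]
This is the Laplace transform of a real, exponentially decaying function $\nu_y$ with $\nu_y(0)=0$. Put $\gamma=s/(2n+1)$. On the line ${\rm Re}\,p=-\gamma$ we have $|p-q|/|p+q|\le1+1/n$ for all $q\ge s$. Hence $|\Bl_k|\le e$ and $|F|\le2|p+s|$ there. Inverting the transform $F\phi_y$ of $\nu_y'$ along this line, and using $s-\gamma\ge2s/3$, gives
\begin{equation}
|\nu_y'(\xi)|\le\frac{3e(n+1)s^2}{2\zeta_n}\,\max_k|y_k|\;e^{-(s+\gamma)\xi}.
\label{eq:nuy}
\end{equation}

Now run the method on the target with $-\nu_*'=\frac12M\gamma s\,e^{-(s+\gamma)\xi}$. Its $n$ queries all vanish on some $\phi_y$ with $y\ne0$. Normalise $y$ so that $\max_k|y_k|=M\zeta_n/[3e(n+1)(2n+1)]$. Then $|\nu_y'|\le-\nu_*'$ by eq.~\eqref{eq:nuy}. The functions $\nu_*\pm\nu_y$ are therefore non-increasing and lie between $0$ and $2\nu_*$, so both describe targets in the class. They give the same answers as $\nu_*$ to each query in turn, and hence the same output. On one of them the error is at least $\max|\phi_y|$, and evaluating $\phi_y$ at $F=q_k-s$ shows that this is at least $\max_k|y_k|/(\kappa+1)^3$.
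\end{proof}

By eq.~\eqref{eq:zeta}, the upper and lower bounds have the same exponential rate. At fixed $\kappa$, no such method saves more than $O(\ln n)$ of our $n$ evaluations. The theorem concerns methods which must work for the whole class. A method tuned to one nucleus is not excluded from doing better.

\subsection{Averaging without configurations}
\label{sec:det}

What remains is the average in eq.~\eqref{eq:table}. Its statistical error falls as $N_\Omega^{-1/2}$, so a precision $\epsilon$ costs of order $\epsilon^{-2}$ configurations. In the independent model the average factorises over nucleons, as is standard in Glauber theory \cite{Glauber,LM}. Used directly, this leaves a double integral over dipole sizes and impact parameters in every bin. The universal table removes the first of these, and we control the second by the usual analysis of the trapezoidal rule \cite{TW}.

Let $\mathbb L_L$ be the set of points of the square lattice $h\mathbb Z^2$ with both coordinates at most $L$ in modulus. Let $Z=[-\pi/h,\pi/h]^2$. The distributions $\rho=\rho_A,\rho_q$ enter through their form factors $\hat\rho$, in the lattice weights
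\begin{equation}
\omega_\rho(\vb c)=\frac{h^2}{(2\pi)^2}\int_Z\hat\rho(\vb k)\,e^{i\vb k\cdot\vb c}\,\dint^2\vb k,\qquad|\omega_\rho|\le1,
\label{eq:weights}
\end{equation}
which we regard as the input describing the target.

\begin{theorem}\label{thm:det}
Fix $\Fm$, $\Delta_{\max}$ and an independent model in which $e^{|\vb b_i|/a}$ and $e^{|\vb u_{il}|/a}$ have finite averages for some $a>0$. Let $\ell=\ln(1/\epsilon)$, with $\epsilon\to0$. A universal table with $n=O(\ell)$ can be computed deterministically in $O(\ell^{10}\ln\ell)$ operations, plus $O(\ell^6)$ for each $\vb\Delta$, such that eq.~\eqref{eq:moments} gives $\av\Amp$ to within $\epsilon\|w\|_1$ and $(\sd\Amp)^2$ to within $\epsilon\|w\|_1^2$. This holds at once for all $\Delta\le\Delta_{\max}$ and all weights $w$ supported where $F\le\Fm$.
\end{theorem}

\begin{proof}
\emph{Decay of Fourier transforms.} Choose $0<y\le\sqrt B$ such that
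\[
2A\Fm T_{\rm pk}\exp\left(\frac12-\frac{\pi^2B}{8y^2}\right)\le1 .
\]
Let $U$ be a sum of translates of $T_q$ with non-negative coefficients of total $\alpha\le2A\Fm$. For a real vector $\vb y$ of length $y$,
\[
T_q(\vb b+i\vb y)=T_q(\vb b)\,e^{y^2/2B}\,e^{-i\vb b\cdot\vb y/B}.
\]
The real part is negative only if $|\vb b|>\pi B/2y$. So ${\rm Re}\,U(\vb b+i\vb y)\ge-1$, and $|1-e^{-U(\vb b+i\vb y)}|\le e|U(\vb b+i\vb y)|\le e^{3/2}U(\vb b)$. Shifting the contour in the direction of $-\vb k$ gives
\begin{equation}
\left|\int\dint^2\vb b\,e^{-i\vb k\cdot\vb b}\big(1-e^{-U(\vb b)}\big)\right|\le e^{3/2}\alpha\,e^{-y|\vb k|}.
\label{eq:decay}
\end{equation}
Also, the moment assumption implies that $T_q$, $\rho_q*T_q$ and $\rho_A*\rho_q*T_q$ are all $O(e^{-|\vb b|/a})$. Below, with $h\le1\le L$, we call an error \emph{small} if it is at most a fixed polynomial in $n$, $L$ and $1/h$ times $e^{-\pi y/h}+e^{-L/2a}$.

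\emph{The lattice amplitude.} Let $f_j^h$ be $f_\Omega(F_j,\vb\Delta)$ with the integral replaced by $h^2\sum_{\vb b\in\mathbb L_L}$. By Poisson summation, the sum over the whole lattice differs from the integral by $\sum_{\vb g\ne0}f_\Omega(F_j,\vb\Delta+\vb g)$, with $\vb g\in(2\pi/h)\mathbb Z^2$. This is small in every configuration, by eq.~\eqref{eq:decay} with $U=F_jT_\Omega$. The points outside $\mathbb L_L$ contribute at most $h^2\sum T_\Omega(\vb b)$, and $\|T_\Omega(\vb b)\|\le A[T_{\rm pk}\,\rho_A*\rho_q*T_q(\vb b)]^{1/2}$. Hence $\|f_j^h-f_\Omega(F_j,\vb\Delta)\|$ is small.

\emph{The exact average.} Put $P_{jk}(\vb b,\vb b')=\langle e^{-F_jT^{(1)}(\vb b)-F_kT^{(1)}(\vb b')}\rangle$, and let $P_j(\vb b)$ be the same with $F_k=0$. By independence, the means and covariances of the $f_j^h$ are exactly
\begin{align}
\mu_j^h&=\frac{h^2}{F_j}\sum_{\vb b\in\mathbb L_L}e^{-i\vb b\cdot\vb\Delta}\left[1-P_j(\vb b)^A\right],\label{eq:muh}\\
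C_{jk}^h&=\frac{h^4}{F_jF_k}\sum_{\vb b,\vb b'\in\mathbb L_L}e^{-i(\vb b-\vb b')\cdot\vb\Delta}\left[P_{jk}(\vb b,\vb b')^A-P_j(\vb b)^AP_k(\vb b')^A\right].\label{eq:Ch}
\end{align}
For a fixed displacement $\vb d=\vb b'-\vb b$, the single nucleon average consists of two convolutions:
\begin{gather}
\chi_0(\vb c)=1-e^{-[F_jT_q(\vb c)+F_kT_q(\vb c+\vb d)]/N_q},\qquad
\chi_1=1-(1-\rho_q*\chi_0)^{N_q},\nonumber\\
P_{jk}(\vb b,\vb b+\vb d)=1-(\rho_A*\chi_1)(\vb b).
\end{gather}

\emph{The convolutions.} Both $\chi_0$ and $\chi_1$ are averages of functions $1-e^{-U}$ with $\alpha\le2\Fm$, so their transforms obey eq.~\eqref{eq:decay}. At a lattice point $\vb b$, Poisson summation gives
\[
\sum_{\vb c\in h\mathbb Z^2}\omega_\rho(\vb b-\vb c)\chi(\vb c)=\int_Z\frac{\dint^2\vb k}{(2\pi)^2}\,e^{i\vb k\cdot\vb b}\hat\rho(\vb k)\sum_{\vb g}\hat\chi(\vb k+\vb g).
\]
Since $|\hat\rho|\le1$, this differs from $(\rho*\chi)(\vb b)$ by at most $2(2\pi)^{-2}\int_{\vb k\notin Z}|\hat\chi|$, which is small. We keep only $\vb c\in\mathbb L_{3L}$. As $\vb d\in\mathbb L_{2L}$ and $\chi(\vb c)=O(e^{-|\vb c|/a}+e^{-|\vb c+\vb d|/a})$, the omitted part is also small.

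We clip each computed convolution to $[0,1]$, which cannot increase its error. An error is then multiplied by at most $N_q$ or $A$ when a power is taken, and by at most the number of lattice points in each sum. The factors $1/F_j$ are $O(n^2)$. Indeed, the smallest node is $s[1/\operatorname{dn}(K/2n)-1]\ge\frac12sk_0^2\operatorname{sn}^2(K/2n)\ge sk_0^2/8n^2$, since $\operatorname{sn}$ is concave on $[0,K]$. The computed values of eqs.~\eqref{eq:muh} and \eqref{eq:Ch} therefore have small errors.

\emph{Total error and cost.} Fix any $s>0$. Then $M$ is finite, because $T_\Omega\le AT_{\rm pk}$. Combine Theorem~\ref{thm:error}(a) with Lemma~\ref{lem:stab} and the bound $|f_\Omega|\le A$. The errors of the mean and the variance, in units of $\|w\|_1$ and $\|w\|_1^2$, are $O(\zeta_n)$ plus a small term. They fall below $\epsilon$ when $n$, $L$ and $1/h$ are large enough multiples of $\ell$.

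The lattice then has $N=O(\ell^4)$ points. There are $O(n^2N)$ triples $(j,k,\vb d)$, each needing two fast Fourier convolutions, for a total of $O(n^2N^2\ln N)$ operations. If the sum over $\vb b$ at fixed $\vb d$ in eq.~\eqref{eq:Ch} is stored, each $\vb\Delta$ costs a further $O(n^2N)$.
\end{proof}

The theorem also yields the first moment without the optical approximation on which \sartre{} relies at larger $|t|$. It is an asymptotic statement with generous constants, and we do not claim that it beats sampling at a precision of a few percent. Correlated nucleons are covered by Theorem~\ref{thm:error}(a) but not by Theorem~\ref{thm:det}. In both theorems, the integrals over $r$ and $z$ in eq.~\eqref{eq:v} are left to ordinary quadrature.

\section{Conclusions and Outlook}
\label{sec:conclusion}

We have shown that the target dependence of exclusive diffraction in the bSat model is captured by one vector and one $n\times n$ matrix for each value of $t$. For heavy nuclei, 40 Fourier transforms per configuration serve all $Q^2$, $W^2$, polarisations, final states and fits, where the best previous method needs 900 per dipole size for each table. The error of this reduction is bounded in every bin, and it falls at the optimal exponential rate for a target-independent method. For independent nucleons and hotspots the statistical error can be removed as well, at polylogarithmic cost.

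Equation~\eqref{eq:moments} can fill lookup tables in the existing format, so event generation need not change. It can also be called at each event, which would avoid the interpolation in $Q^2$ and $W^2$ discussed in \cite{ST}. Since the universal table does not depend on the gluon density or the wave functions, these could be fitted to coherent and incoherent nuclear data without recomputing the target. The next step is an implementation, which would show how much of the reduction in operations is realised in running time.

\end{document}
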